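\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\DeclareMathOperator{\tree}{\textsc{tree}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cov}{cov}
\def\T{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{Tree-values without normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the selective p-values and confidence intervals, or tree-values, that \citet{neufeld2022} proposed for a fitted CART tree. Their guarantee requires Gaussian errors with known variance. We show that the same procedures, with no randomization and no change to the tree, remain approximately valid for independent errors with a smooth positive density and exponential tails. Conditional on selection, the error in the level or the coverage is at most $m^{-1/2}$, where $m$ is the size of the smallest region being tested, times a polynomial in the number of splits and in logarithmic terms. The bound holds for every design and every mean vector, allows for pruning, and extends to an estimated variance. The exponent $1/2$ is sharp. Smoothness cannot be dropped: for every error distribution with an atom, and also for uniform and exponential errors, we construct trees with two splits on which the selective Type 1 error rate is not controlled, even in the limit. The main tool is a new inequality for a Gaussian vector conditioned on a polyhedron of small probability.
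\end{abstract}

\section{Introduction}
\label{sec:intro}

The CART algorithm \citep{breiman1984} chooses regions of covariate space because their sample means are far apart. A test that compares these regions must therefore account for how they were chosen. \citet{neufeld2022} do so by conditioning on the selected regions, following \citet{fithian2014} and \citet{lee2016}. Their main theorem says that the resulting p-value, the \emph{tree-value}, is conditionally uniform under the null hypothesis when $Y\sim N_n(\mu,\sigma^2I_n)$ and $\sigma$ is known. They report simulations with non-Gaussian responses and with estimated variances, and leave the theory for both as open problems.

The available theory for non-Gaussian selective inference does not settle these problems. \citet{tibshirani2018} prove uniform convergence of truncated Gaussian pivots when selection depends on a statistic of fixed dimension, whereas the number of splits that CART compares grows with $n$. \citet{tian2017} allow many comparisons and need only three moments. However, for a selection event $\{Ay\le b\}$ and a unit contrast $u$, they require $nM^3\to0$, where $M\ge\max_{i,j}|A_{ij}/(Au)_i|$. CART compares its chosen split with the split that moves one observation to the other side. For a balanced split of the root, this comparison alone makes $M$ at least of order $n^{1/2}$. The invariance principle for polytopes of \citet{harsha2012} likewise excludes inequalities that are dominated by a few observations.

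Later work on trees has changed the algorithm or the model. \citet{bakshi2024} randomize the choice of splits and obtain an exact pivot for Gaussian data. \citet{bakshi2025} obtain asymptotic validity for binary data, again with randomized splits. External randomness also underlies the non-Gaussian results of \citet{tian2018} and \citet{perry2026}. For deterministic trees, \citet{nakamura2026a} gives an exact test for binary responses in an unpruned tree, under the stronger null hypothesis that all observations in the parent region have the same success probability. \citet{nakamura2026b} treats pruned interaction trees with Gaussian responses and known unequal variances. We know of no earlier guarantee for tree-values themselves outside the Gaussian model.

In this paper, we prove a finite-sample bound of Berry--Esseen type for tree-values. It applies to the original tree, the original null hypothesis and the original conditioning event, and it requires no assumption on the covariates or the mean. It does require a smooth error density. One would prefer a theorem that assumes only moments, and we show that no such theorem is true.

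Section~\ref{sec:background} fixes notation and reviews tree-values. Section~\ref{sec:main} states the main results. In Section~\ref{sec:compare} we present the comparison theorem behind them, which applies to polyhedral selection in general. Section~\ref{sec:sharp} contains a lower bound and the counterexamples, and Section~\ref{sec:disc} describes what remains open. All proofs are in the appendices.

\section{Background}
\label{sec:background}

\subsection{Notation for CART}

Fix a covariate matrix $X\in\R^{n\times p}$. A \emph{candidate split} of a region $R$ thresholds one covariate at one of its order statistics, dividing the observations in $R$ into nonempty sets $I_1$ and $I_0$. The two new regions are \emph{siblings}. The reduction in the sum of squares, or \emph{gain}, is $(v^\T y)^2$ for the unit vector
\begin{equation}
\label{eq:v}
v=\left(\frac{|I_1||I_0|}{|I_1|+|I_0|}\right)^{1/2}\left(\frac{1_{I_1}}{|I_1|}-\frac{1_{I_0}}{|I_0|}\right).
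\end{equation}
The candidates may be restricted by a fixed minimum node size and a fixed maximum level. Starting from $\R^p$, CART applies the candidate with the largest gain to each region that has a candidate, breaking ties by a fixed priority order. This yields the unpruned tree $\tree^0(y)$. Cost-complexity pruning with a fixed $\lambda\ge0$ then yields $\tree^\lambda(y)$. We need only one property of pruning: given $\tree^0(y)$, its outcome depends on $y$ only through the gains of the splits in $\tree^0(y)$.

A \emph{branch} of length $L$ is a sequence of regions $\R^p=R^{(0)}\supset\cdots\supset R^{(L)}$, each obtained by splitting the previous one. We write $I_A$ and $I_B$ for the observations in regions $R_A$ and $R_B$, and $n_A$ and $n_B$ for their numbers.

\subsection{A Review of Tree-Values \citep{neufeld2022}}
\label{sec:review}

The parameter of interest is $\theta=\nu^\T\mu$, where $\nu$ is one of
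\[
\nu_{sib}=1_{I_A}/n_A-1_{I_B}/n_B,\qquad \nu_{reg}=1_{I_A}/n_A .
\]
Set $m=\min(n_A,n_B)$ for $\nu_{sib}$ and $m=n_A$ for $\nu_{reg}$. We consider two kinds of selection event.
\begin{enumerate}
\item[(E1)] $\cE=\{y: R_A,R_B\text{ are siblings in }\tree^\lambda(y)\}$, with $\nu=\nu_{sib}$.
\item[(E2)] $\cE=\{y:\cB\subseteq\tree^\lambda(y)\}$ for a branch $\cB$ that ends at $R_A$, with $\nu=\nu_{reg}$, or with $\nu=\nu_{sib}$ and $R_B$ the sibling of $R_A$.
\end{enumerate}
The first is the event in Theorem 1 of \citet{neufeld2022}. The second is the one that they recommend for inference on a single region. Throughout, $K\ge1$ is an upper bound on the number of splits in $\tree^0(y)$, over all $y$. For (E2) with $\lambda=0$, we may instead let $K$ be the length of $\cB$, however large the rest of the tree is.

Define the perturbation $y'(t)=y+(t-\nu^\T y)\nu/\|\nu\|_2^2$ and the truncation set $S(y)=\{t:y'(t)\in\cE\}$. With $W\sim N(\theta,\sigma^2\|\nu\|_2^2)$, let
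\begin{equation}
\label{eq:U}
U_1(y)=\pr\{W\le\nu^\T y\mid W\in S(y)\},\qquad
U_2(y)=\pr\{|W-\theta|\ge|\nu^\T y-\theta|\mid W\in S(y)\}.
\end{equation}
When the null value of $\nu^\T\mu$ is the true one, $U_2$ is the tree-value. The equitailed selective confidence interval contains $\theta$ exactly when $\alpha/2\le U_1\le1-\alpha/2$.

Let $\mathcal P_\nu^\perp=I_n-\nu\nu^\T/\|\nu\|_2^2$. The set $S(y)$ depends only on $\mathcal P_\nu^\perp y$. Conditioning on $\mathcal P_\nu^\perp Y$ therefore proves the following fact, which is the argument of \citet{lee2016} and \citet{neufeld2022}.

\begin{lemma}
\label{lem:exact}
If $\nu^\T Y\sim N(\theta,\sigma^2\|\nu\|_2^2)$ is independent of $\mathcal P_\nu^\perp Y$, then $U_1(Y)$ and $U_2(Y)$ are each uniform on $[0,1]$ conditional on $Y\in\cE$.
\end{lemma}

\section{Selective Inference for CART Without Normality}
\label{sec:main}

\subsection{Inference on Sibling Regions and on a Single Region}

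We replace the Gaussian model by the following one.

\begin{condition}
\label{cond}
We have $Y=\mu+\sigma\eps$, where $\eps_1,\ldots,\eps_n$ are independent, with mean $0$, variance $1$, and positive, locally absolutely continuous densities $f_1,\ldots,f_n$. For some $\kappa\ge1$ and all $i$:
\begin{enumerate}
\item[(a)] $|f_i'(x)|\le\kappa(1+|x|)f_i(x)$ for almost every $x$;
\item[(b)] $E\{(1+\eps_i^2)1_{(s\eps_i\ge x)}\}\le\kappa(1+x)^3f_i(sx)$ for $x\ge0$ and $s=\pm1$;
\item[(c)] $E\exp(|\eps_i|/\kappa)\le2$.
\end{enumerate}
\end{condition}

Part (a) is the smoothness assumption, and part (b) rules out deep valleys in the tails. The condition holds for the standardized normal, Laplace, logistic and skew-normal distributions, and for finite mixtures of normals. Student's $t$ distribution with more than two degrees of freedom satisfies (a) and (b).

From now on, $C$ denotes a constant that depends only on $\kappa$ and may change from line to line. For an event with $\pr(Y\in\cE)>0$, put
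\begin{equation}
\label{eq:Delta}
\ell=\log\frac{2np}{\pr(Y\in\cE)},\qquad \Delta=\frac{K^9\ell^{10}}{m^{1/2}}.
\end{equation}

\begin{theorem}
\label{thm:main}
Assume Condition~\ref{cond}. For any $X$, $\mu$ and $\lambda$, any event $\cE$ of the form (E1) or (E2) with positive probability, and $U\in\{U_1,U_2\}$,
\[
\sup_{0\le\alpha\le1}\big|\pr\{U(Y)\le\alpha\mid Y\in\cE\}-\alpha\big|\le C\Delta .
\]
Thus the tree-value test has selective Type 1 error rate within $C\Delta$ of $\alpha$, and the confidence interval has selective coverage within $C\Delta$ of $1-\alpha$.
\end{theorem}

The probability of selection enters only through its logarithm. This matters because CART chooses among many trees, so that each may have probability polynomially small in $np$. Events that are much rarer than this are unlikely to be selected at all. Indeed, there are at most $(2np)^K$ branches of length at most $K$, and hence at most that many events of either kind. By a union bound, with probability at least $1-1/(np)$, every such event that occurs has $\ell\le(K+2)\log(2np)$. For trees of bounded depth, the error is then
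\[
O\{m^{-1/2}\log^{10}(np)\}.
\]
In particular, $p$ may be far larger than $n$, and the covariates may be arbitrarily dependent.

\subsection{Inference with Unknown $\sigma$}

Let $\hat U_1$ and $\hat U_2$ denote \eqref{eq:U} with $\sigma$ replaced by a positive estimate $\hat\sigma$, which may depend on $Y$ in any way.

\begin{theorem}
\label{thm:sigma}
Under the assumptions of Theorem~\ref{thm:main}, the following hold for all $\alpha\in[0,1]$.
\begin{enumerate}
\item[(i)] For any $\delta>0$ and $\hat U\in\{\hat U_1,\hat U_2\}$,
\[
\big|\pr(\hat U\le\alpha\mid Y\in\cE)-\alpha\big|\le C(\Delta+\ell\delta)+\pr\big(|\hat\sigma/\sigma-1|>\delta\mid Y\in\cE\big).
\]
\item[(ii)] If $\hat\sigma^2=(n-1)^{-1}\sum_i(Y_i-\bar Y)^2$, then $\pr(\hat U_2\le\alpha\mid Y\in\cE)\le\alpha+C\Delta$.
\end{enumerate}
\end{theorem}

The estimator in part (ii) is the conservative one suggested by \citet{neufeld2022}. The resulting test requires knowledge of neither $\sigma$ nor the error densities, and its guarantee holds for every $\mu$.

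\subsection{Intuition for Theorem~\ref{thm:main}}

The usual way to remove normality is to replace every error by a Gaussian one. This is unsuitable for CART. The exact location of a split depends on the individual observations next to it, and no central limit theorem applies to them. We instead replace a single linear combination of the errors. For a unit vector $u$ and an independent $G\sim N(0,1)$, define
\begin{equation}
\label{eq:tilde}
\tilde\eps=\eps+(G-u^\T\eps)u,\qquad \tilde Y=\mu+\sigma\tilde\eps .
\end{equation}
When $u=\nu/\|\nu\|_2$, each error moves by only $O_p(m^{-1/2})$, and Lemma~\ref{lem:exact} applies exactly to $\tilde Y$. If the errors are Gaussian, then $Y$ and $\tilde Y$ have the same distribution, and we recover the original theorem.

For other errors, the two distributions need not be close in total variation: a nonlinear statistic such as $\sum_iu_i\eps_i^2$ can distinguish them. The next section shows that polyhedral events cannot.

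\section{Comparing the Distributions of $Y$ and $\tilde Y$}
\label{sec:compare}

\subsection{Describing the Selection Event in Terms of Polyhedra}

By a \emph{polyhedron with at most $N$ faces} we mean an intersection of at most $N$ open half-spaces. Pruning involves sums of squares, and the p-value is a nonlinear function of the data, so we need a larger class of sets.

\begin{definition}[Simple set]
\label{def:simple}
A set $\cA\subseteq\R^n$ is \emph{$(\Lambda,r)$-simple} if, up to a Lebesgue null set,
\[
\cA=\bigcup_k\{x\in P_k:M_kx\in D_k\},
\]
where the union has at most $e^\Lambda$ terms, the $P_k$ are disjoint polyhedra with at most $e^\Lambda$ faces each, the $M_k$ are $r\times n$ matrices, and the $D_k\subseteq\R^r$ are Borel sets.
\end{definition}

This property is preserved by translation and rescaling.

\begin{proposition}
\label{prop:simple}
Let $\cE$ be of the form (E1) or (E2), and let $h(y)$ be one of $U_1(y)$, $U_2(y)$ and $\pr\{W\in S(y)\}$. For any Borel set $D$ and any $\Lambda\ge8K\log(2np)$, the set $\{y\in\cE:h(y)\in D\}$ is $(\Lambda,8K)$-simple.
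\end{proposition}

\subsection{A Comparison Theorem for Simple Sets}

For $T\ge2$, let $\tau(T)=\max_iE\{(1+|\eps_i|)^51_{(|\eps_i|\ge T-1)}\}$.

\begin{theorem}
\label{thm:compare}
Assume parts (a) and (b) of Condition~\ref{cond}. Let $\Lambda\ge4$, $1\le r\le\Lambda$ and $T\ge2$, and let $u$ be a unit vector such that $\eta=T^5r^4\Lambda^{9/2}\|u\|_\infty\le1$. Then, for every $(\Lambda,r)$-simple set $\cA$ and for $\tilde\eps$ in \eqref{eq:tilde},
\[
\big|\pr(\tilde\eps\in\cA)-\pr(\eps\in\cA)\big|\le C\big\{\eta\pr(\eps\in\cA)+e^{-\Lambda}+n^{1/2}\tau(T)\big\}.
\]
\end{theorem}

The leading error is relative to the probability of $\cA$, which is what allows us to condition on selection. Nothing is assumed about the directions of the faces: they may involve single observations, and the polyhedra may be arbitrarily thin. The theorem therefore applies beyond trees. If $\cE$ is any polyhedron with at most $N$ faces and $\nu\ne0$ is any contrast, as in the polyhedral lemma of \citet{lee2016}, then Theorem~\ref{thm:main} holds with
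\begin{equation}
\label{eq:general}
\Delta=\frac{\|\nu\|_\infty}{\|\nu\|_2}\log^{10}\frac{2nN}{\pr(Y\in\cE)} .
\end{equation}

Theorem~\ref{thm:compare} rests on two propositions. The first says that conditioning a Gaussian vector on a polyhedron changes its first two moments by a total amount that does not grow with the dimension.

\begin{proposition}
\label{prop:gauss}
Let $Z\sim N_d(0,I_d)$ and $\Lambda\ge4$. Let $P$ be a polyhedron with at most $e^\Lambda$ faces and $\pr(Z\in P)\ge e^{-\Lambda}$. Write $a_i$ and $V_i$ for the mean and variance of $Z_i$ given $Z\in P$. Then, for an absolute constant $C$,
\[
\sum_{i=1}^d(1-V_i+a_i^2)\le C\Lambda^4 .
\]
\end{proposition}

The closest earlier result is Proposition 69 of \citet{de2023}, whose proof builds on \citet{nazarov2003}. It bounds $E\{(d-\|Z\|_2^2)1_{(Z\in P)}\}$ by a multiple of $\log N$ when $P$ has $N\ge3$ faces and contains the origin. To condition on $P$, one would have to divide that bound by $\pr(Z\in P)$. Proposition~\ref{prop:gauss} replaces this factor of $e^\Lambda$ by a power of $\Lambda$.

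The second proposition transfers the bound to non-Gaussian errors. Define
\begin{equation}
\label{eq:psi}
\psi_i(x)=x+f_i'(x)/f_i(x).
\end{equation}
This function vanishes for Gaussian errors. In general, $\psi_i(\eps_i)$ has mean zero and is uncorrelated with $\eps_i$.

\begin{proposition}
\label{prop:score}
Assume parts (a) and (b) of Condition~\ref{cond}, and let $T\ge2$. There are decompositions $\psi_i=\psi_i^0+\psi_i^1$ such that $E|\psi_i^1(\eps_i)|\le C\tau(T)$ and, for every $\Lambda\ge4$ and every polyhedron $P$ with at most $e^\Lambda$ faces,
\[
\sum_{i=1}^n\big|E\{\psi_i^0(\eps_i)1_{(\eps\in P)}\}\big|\le CT^5\Lambda^4\{\pr(\eps\in P)+e^{-\Lambda}\}.
\]
\end{proposition}

To prove Theorem~\ref{thm:compare}, we rotate $u^\T\eps$ into $G$. The rate at which a probability changes during this rotation is governed by $\sum_iu_i\psi_i(\eps_i)$, and Proposition~\ref{prop:score} controls it.

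\section{Sharpness of Theorem~\ref{thm:main}}
\label{sec:sharp}

\subsection{The Rate of Convergence}

The exponent of $m$ cannot be improved, even in the absence of selection. Let the errors be identically distributed and satisfy Condition~\ref{cond}, with $E\eps_1^3\ne0$. Take $\lambda=0$ and one binary covariate, with $m$ observations at each value. For $\nu=\nu_{reg}$ we have $\cE=\R^n$ and $U_1=\Phi(m^{-1/2}\sum_{i\in I_A}\eps_i)$, where $\Phi$ is the standard normal distribution function. The Edgeworth expansion for non-lattice variables \citep[Section XVI.4, Theorem 1]{feller1971} gives
\[
\pr(U_1\le1/2)-1/2=\frac{E\eps_1^3}{6(2\pi m)^{1/2}}+o(m^{-1/2}).
\]

\subsection{Errors Without a Smooth Density}

The tree-value concerns a difference of two large averages, and \citet{neufeld2022} observed nearly uniform p-values in simulations with Poisson, symmetric Bernoulli and gamma responses. It is thus natural to conjecture that Theorem~\ref{thm:main} needs only moment assumptions. The conjecture is false.

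\begin{theorem}
\label{thm:counter}
Let the errors be independent and identically distributed, with mean $0$ and variance $1$. Suppose that either
\begin{enumerate}
\item[(i)] their distribution has an atom of mass $w>0$; or
\item[(ii)] they have a density with a finite positive one-sided limit at a finite endpoint of its support.
\end{enumerate}
Then there is a sequence of designs, mean vectors and events (E1), with $\lambda=0$, minimum node size two and $K=2$, such that $\nu_{sib}^\T\mu=0$ and $\Delta\to0$, and yet for every $\alpha\in(0,1)$,
\[
\liminf\pr\{U_2(Y)\le\alpha\mid Y\in\cE\}\ge
\begin{cases}w^3/2&\text{in case (i)},\\ 1/2&\text{in case (ii)}.\end{cases}
\]
\end{theorem}

Case (i) includes centered Bernoulli and Poisson errors, and case (ii) includes uniform and exponential errors. The failure is not confined to unlikely selections. In case (i), $p=4$ and the probability of $\cE$ is bounded away from zero. In case (ii), some event with the stated property occurs with probability tending to one. In both constructions, near-ties among individual observations make $S(Y)$ very short and place $\nu^\T Y$ near one end of it.

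Smoothness can be supplied by adding noise to the response before the tree is fitted.

\begin{proposition}
\label{prop:noise}
Let $\xi$ have mean zero and satisfy $E\exp(|\xi|/s)<\infty$ for some $s>0$. Let $\xi'$ be independent of $\xi$, with density $e^{-|x|/s}/(2s)$. Then $\xi+\xi'$, rescaled to have variance one, satisfies Condition~\ref{cond} for some $\kappa$.
\end{proposition}

For Bernoulli, Poisson or uniform errors, any fixed $s>0$ will do, however small. Theorems~\ref{thm:main} and \ref{thm:sigma} then apply to the tree fitted to the perturbed responses, with constants that depend on $s$ and on the error distribution.

\section{Discussion}
\label{sec:disc}

We have made no attempt to optimize the powers of $K$ and $\ell$ in \eqref{eq:Delta}. The bound identifies the rate in $m$, but it is not numerically informative at ordinary sample sizes. For pruned trees, it also requires the unpruned tree to have at most a small power of $m$ splits. We do not treat a fully grown tree that is then pruned, a value of $\lambda$ chosen from the data, or unequal variances.

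Part (c) of Condition~\ref{cond} is used in Theorem~\ref{thm:main} only to bound $\tau(T)$. Suppose that $K$ is bounded and that $np/\pr(Y\in\cE)$ is at most a fixed power of $m$. Taking $T=m^{1/20}$ in Theorem~\ref{thm:compare} shows that the error still tends to zero if (c) is replaced by a bound on a sufficiently high moment.

Finally, a gap remains between Theorems~\ref{thm:main} and \ref{thm:counter}. The first requires a locally Lipschitz log-density, while the second concerns atoms and jumps at the edge of the support. We have not determined what happens for a positive density that is continuous but rougher than Lipschitz.

\appendix

\section{Proofs for Section~\ref{sec:main}}

The proofs in this appendix use the results of Section~\ref{sec:compare}, which are established in Appendix~\ref{app:compare}.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $u=\nu/\|\nu\|_2$. Since $\|\nu\|_\infty=1/m$ and $\|\nu\|_2\ge m^{-1/2}$, we have $\|u\|_\infty\le m^{-1/2}$. Also $\ell\ge\log4>1$. In Theorem~\ref{thm:compare}, take
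\[
r=8K,\qquad\Lambda=8K\ell,\qquad T=4\kappa\ell .
\]
Then $\eta\le C\Delta$. If $\eta>1$, then $\Delta$ is bounded below by a constant, and Theorems~\ref{thm:main} and \ref{thm:sigma} are trivial. So assume $\eta\le1$.

Condition~\ref{cond}(c) gives $\tau(T)\le Ce^{-T/(2\kappa)}=Ce^{-2\ell}$. Hence
\[
e^{-\Lambda}+n^{1/2}\tau(T)\le C\pr(Y\in\cE)/n\le C\Delta\pr(Y\in\cE).
\]
Each set $\cA$ in Proposition~\ref{prop:simple} is contained in $\cE$, so Theorem~\ref{thm:compare} yields
\begin{equation}
\label{eq:transfer}
\big|\pr(Y\in\cA)-\pr(\tilde Y\in\cA)\big|\le C\Delta\pr(Y\in\cE).
\end{equation}
Now $\nu^\T\tilde Y=\theta+\sigma\|\nu\|_2G$ is independent of $\mathcal P_\nu^\perp\tilde Y=\mathcal P_\nu^\perp Y$. By Lemma~\ref{lem:exact},
\[
\pr\{\tilde Y\in\cE,\,U(\tilde Y)\le\alpha\}=\alpha\pr(\tilde Y\in\cE).
\]
Apply \eqref{eq:transfer} to $\{y\in\cE:U(y)\le\alpha\}$ and to $\cE$, and divide by $\pr(Y\in\cE)$. \qed

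\subsection{Proof of Theorem~\ref{thm:sigma}}

For part (i), we may assume $\delta\le1/(16\ell)$. Let $\cA_0$ be the set of $y\in\cE$ with $\pr\{W\in S(y)\}<e^{-\ell}$. Conditioning on $\mathcal P_\nu^\perp\tilde Y$ gives $\pr(\tilde Y\in\cA_0)\le e^{-\ell}$. Therefore $\pr(Y\in\cA_0\mid Y\in\cE)\le C\Delta$ by \eqref{eq:transfer}.

Fix $y\in\cE\setminus\cA_0$ with $|\hat\sigma/\sigma-1|\le\delta$. Let $Q$ be the distribution of $z=(W-\theta)/(\sigma\|\nu\|_2)$ given $W\in S(y)$. Then $E_Qe^{z^2/4}\le2^{1/2}e^\ell$, so $E_Qe^{z^2/(4\ell)}\le4$ by Jensen's inequality. Replacing $\sigma$ by $\hat\sigma$ reweights $Q$ in proportion to $e^{-bz^2}$, where $|b|=|\sigma^2/\hat\sigma^2-1|/2\le2\delta\le1/(8\ell)$. Moreover,
\[
E_Q|e^{-bz^2}-1|\le|b|\,E_Q\{z^2e^{z^2/(8\ell)}\}\le8\ell|b|\,E_Qe^{z^2/(4\ell)}\le64\ell\delta .
\]
The two truncated distributions are thus within $C\ell\delta$ in total variation, and so $|\hat U-U|\le C\ell\delta$. Part (i) now follows from Theorem~\ref{thm:main}.

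For part (ii), note that $U_2$ is nondecreasing in $\sigma$, because the truncated normal family has monotone likelihood ratio in $|W-\theta|$. It is therefore enough to treat the estimator $\min(\hat\sigma,\sigma)$. Let $e_1,e_2$ be orthonormal vectors whose span contains $\mu$ and $(1,\ldots,1)^\T$. Then
\[
(n-1)\hat\sigma^2/\sigma^2\ge\|\eps\|_2^2-(e_1^\T\eps)^2-(e_2^\T\eps)^2 .
\]
The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ and a Chernoff bound show that $\|\eps\|_2^2\ge n-C(n\ell)^{1/2}$ with probability at least $1-e^{-\ell}$. Bernstein's inequality gives $\pr(|e_j^\T\eps|>C\ell)\le e^{-\ell}$ for $j=1,2$. Taking $\delta=C\ell^2n^{-1/2}$, we obtain
\[
\pr(\hat\sigma/\sigma<1-\delta\mid Y\in\cE)\le3e^{-\ell}/\pr(Y\in\cE)\le C\Delta .
\]
Since $\ell\delta\le C\Delta$, part (i) completes the proof. \qed

\section{Proofs for Section~\ref{sec:compare}}
\label{app:compare}

We use two consequences of the theorem of \citet{prekopa1973}: marginals of log-concave functions are log-concave, and the Gaussian measure $\gamma$ satisfies $\gamma\{sP+(1-s)P'\}\ge\gamma(P)^s\gamma(P')^{1-s}$ for convex $P,P'$ and $0<s<1$. We write $\phi$ for the standard normal density.

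\subsection{Proof of Proposition~\ref{prop:simple}}

Among candidates that partition the observations of a region in the same way, only the one with highest priority can be chosen, so we discard the others. The remaining ties occur on a finite union of hyperplanes, which we ignore. If $y$ lies outside this union, then the line $t\mapsto y'(t)$ meets it in finitely many points, and these do not affect $h(y)$.

By \eqref{eq:v}, the split $v$ is chosen at a region $R$ if and only if $y$ lies in one of the two cones
\[
H(R,v,s)=\{y:sv^\T y>0,\ sv^\T y>|v'^\T y|\text{ for all other candidates }v'\},\qquad s=\pm1 .
\]
Each has at most $2np$ faces. Fixing the unpruned tree $\mathcal T$ and a sign for each of its splits thus defines a polyhedron with at most $2Knp$ faces. Whether a region is split does not depend on $y$. Listing splits and signs in breadth-first order therefore shows that there are at most $(2np)^K$ such polyhedra, and they are disjoint. On each of them, membership in $\cE$ is determined by the values $v^\T y$ for the splits $v$ of $\mathcal T$.

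Fix one of these polyhedra and a point $y\in\cE$ in it. Let $\cB=(R^{(0)},\ldots,R^{(L)})$ be the branch of $\mathcal T$ that ends at $R_A$, with splits $v_1,\ldots,v_L$. Then $y'(t)\in\cE$ if and only if $\cB\subseteq\tree^\lambda\{y'(t)\}$. For (E2) this is the definition, and for (E1) it is Lemma 1 of \citet{neufeld2022}.

As in their treatment of pruning, $y'(t)-y$ is constant on $R_A$ and on the sibling of each region in $\cB$. Adding a constant within a region changes no gain inside it. Thus, whenever $\cB\subseteq\tree^0\{y'(t)\}$, the whole unpruned tree equals $\mathcal T$. For such $t$, the outcome of pruning is determined by $t$, by $\nu^\T y$, and by $v^\T y$ for the splits $v$ of $\mathcal T$.

It remains to describe the set of $t$ with $\cB\subseteq\tree^0\{y'(t)\}$. This set is
\[
\bigcap_{l=1}^L(J_{l,1}\cup J_{l,-1}),\qquad J_{l,s}=\{t:y'(t)\in H(R^{(l-1)},v_l,s)\}.
\]
Write the inequalities defining one of these cones as $a^\T y>0$. The interval $J_{l,s}$ is determined by $\nu^\T y$ and by the three minima
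\begin{equation}
\label{eq:minima}
\min_{a^\T\nu>0}\frac{a^\T y}{|a^\T\nu|},\qquad\min_{a^\T\nu<0}\frac{a^\T y}{|a^\T\nu|},\qquad\min_{a^\T\nu=0}a^\T y .
\end{equation}
Subdivide the polyhedron according to which linear function attains each of these minima, of which there are at most $6K$ in all. This produces at most $(2np)^{7K}$ polyhedra altogether, each with at most $14Knp$ faces. On each one, both $1_{(y\in\cE)}$ and $h(y)$ are Borel functions of at most $7K+1\le8K$ linear functions of $y$. This proves the claim.

For (E2) with $\lambda=0$ there is no pruning, and the same argument applies with $\mathcal T$ replaced by $\cB$. \qed

\medskip
If $\cE$ is instead a single polyhedron with at most $N$ faces, then $S(y)$ is determined by $\nu^\T y$ and three minima of affine functions, as in \eqref{eq:minima}. The sets in the proposition are then $(\Lambda,4)$-simple for $\Lambda\ge4\log(2N)$. Repeating the proof of Theorem~\ref{thm:main} with $\ell=\log\{2nN/\pr(Y\in\cE)\}$, $r=4$ and $\Lambda=8\ell$ gives \eqref{eq:general}.

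\subsection{Proof of Proposition~\ref{prop:gauss}}

Replace $P$ by its closure, and let $a=(a_1,\ldots,a_d)^\T$. By Jensen's inequality,
\[
\exp(\|a\|_2^2)\le E\{\exp(a^\T Z)\mid Z\in P\}\le\exp(\Lambda+\|a\|_2^2/2),
\]
so $\|a\|_2^2\le2\Lambda$. The function $g(t)=\log\gamma(tP)$ is concave on $(0,\infty)$. Differentiating after a change of variables gives $g'(1)=d-E(\|Z\|_2^2\mid Z\in P)$. Hence, for $0<\delta<1$,
\[
\sum_i(1-V_i+a_i^2)=g'(1)+2\|a\|_2^2\le-\delta^{-1}\log\gamma\{(1-\delta)P\}+4\Lambda .
\]
We take $\delta=(128\Lambda)^{-2}$. It suffices to prove that
\begin{equation}
\label{eq:crude}
\gamma\{(1-\delta)P\}\ge e^{-C\Lambda^2}.
\end{equation}
Put $s=1-2\delta$ and $P'=sP$.

\emph{Step 1: Reduction to a neighborhood of $P'$.} Let $r_0=e^{-2\Lambda}$. The probability that $Z$ lies in $P$ and within $r_0$ of a bounding hyperplane is at most $e^\Lambda r_0/(2\pi)^{1/2}\le e^{-\Lambda}/2$. So the centers of the balls of radius $r_0$ contained in $P$ form a closed convex set of measure at least $e^{-\Lambda}/2$. Let $x_0$ be its point nearest to the origin. Unless $x_0=0$, the set lies in a half-space of measure at most $\exp(-\|x_0\|_2^2/2)/2$. Therefore $\|x_0\|_2^2\le2\Lambda$.

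Let $\mathcal N$ be the set of points within distance $\delta r_0$ of $P'$. By convexity, $\mathcal N+\delta x_0\subseteq(1-\delta)P$. The Cauchy--Schwarz inequality gives $\gamma(\mathcal N)^2\le\gamma(\mathcal N+\delta x_0)\exp(\delta^2\|x_0\|_2^2)$. Thus \eqref{eq:crude} will follow from $\gamma(\mathcal N)\ge e^{-C\Lambda^2}$.

\emph{Step 2: Rescaling the distance to $P'$.} We use the decomposition of space by faces that underlies Steiner formulas; see, for example, \citet{mccoy2014}. Let $\Pi(x)$ be the point of $P'$ nearest to $x$, and let $w(x)=x-\Pi(x)$. Let $j(x)$ be the codimension of the face, of any dimension, whose relative interior contains $\Pi(x)$. Then $w(x)$ lies in the span of $j(x)$ of the normal vectors defining $P$.

For $\beta>0$, define $\Psi_\beta(x)=\Pi(x)+\beta w(x)$. Since $\Pi\{\Psi_\beta(x)\}=\Pi(x)$, this map is injective. On the set of points that project onto the relative interior of a given face of codimension $j$, it is affine with determinant $\beta^j$. For $j\ge0$, let
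\[
D_j=\{x:j(x)=j,\ \|w(x)\|_2^2\le j/6,\ |w(x)^\T x|\le j/4\}.
\]
For $x\in D_j$ and $0<\beta\le2$,
\[
\tfrac12\|\Psi_\beta(x)\|_2^2-\tfrac12\|x\|_2^2=(\beta-1)w(x)^\T x+\tfrac12(\beta-1)^2\|w(x)\|_2^2\le j/3 .
\]
Consequently,
\begin{equation}
\label{eq:jacobian}
\gamma\{\Psi_\beta(D_j)\}\ge\beta^je^{-j/3}\gamma(D_j).
\end{equation}

\emph{Step 3: The sets $D_j$ carry enough mass.} Let $\Omega$ be the set of $x$ such that, for every $j\ge1$ and every choice of $j$ normal vectors, the projection of $x$ onto their span has squared length at most $16j\Lambda$. A union bound and $E\exp(\chi_j^2/4)=2^{j/2}$ give
\[
1-\gamma(\Omega)\le\sum_{j\ge1}e^{j\Lambda}2^{j/2}e^{-4j\Lambda}\le2e^{-3\Lambda}.
\]
Let $Z'$ be an independent copy of $Z$, and put $Z''=sZ+(1-s^2)^{1/2}Z'$, which is again standard Gaussian. With probability at least $e^{-\Lambda}-4e^{-3\Lambda}\ge e^{-\Lambda}/2$, we have $Z\in P$, $Z'\in\Omega$ and $Z''\in\Omega$.

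On this event, write $w=w(Z'')$ and $j=j(Z'')$. As $sZ\in P'$, the defining property of the nearest point gives $w^\T\{sZ-\Pi(Z'')\}\le0$. Using $1-s^2\le4\delta$ and $Z'\in\Omega$,
\[
\|w\|_2^2\le w^\T(Z''-sZ)=(1-s^2)^{1/2}w^\T Z'\le8(\delta j\Lambda)^{1/2}\|w\|_2 .
\]
Thus $\|w\|_2^2\le64\delta j\Lambda\le j/6$. Since $Z''\in\Omega$, we also have
\[
|w^\T Z''|\le4(j\Lambda)^{1/2}\|w\|_2\le32\delta^{1/2}j\Lambda=j/4 .
\]
So $Z''\in D_j$, and we conclude that $\sum_j\gamma(D_j)\ge e^{-\Lambda}/2$.

\emph{Step 4: Expansion and contraction.} Taking $\beta=2$ in \eqref{eq:jacobian} gives $\gamma(D_j)\le2^{-j}e^{j/3}\le e^{-j/3}$. Hence
\[
\sum_{j>6\Lambda}\gamma(D_j)\le4e^{-2\Lambda}\le e^{-\Lambda}/4,\qquad\text{and so}\qquad\sum_{j\le6\Lambda}\gamma(D_j)\ge e^{-\Lambda}/4 .
\]
For $j\le6\Lambda$, we have $\|w(x)\|_2\le\Lambda^{1/2}$ on $D_j$. With $\beta=\delta r_0\Lambda^{-1/2}$, the sets $\Psi_\beta(D_j)$ are therefore disjoint subsets of $\mathcal N$. A second application of \eqref{eq:jacobian} gives
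\[
\gamma(\mathcal N)\ge\beta^{6\Lambda}e^{-2\Lambda}e^{-\Lambda}/4\ge e^{-C\Lambda^2},
\]
because $\log(1/\beta)\le C\Lambda$. \qed

\subsection{Proof of Proposition~\ref{prop:score}}

We begin with a one-dimensional lemma. It combines the total variation bound of \citet{cacoullos1994} with a standard property of strongly log-concave distributions \citep[see][]{saumard2019}; we give a direct proof.

\begin{lemma}
\label{lem:oned}
Let $q:\R\to[0,1]$ be log-concave, with $\bar q=Eq(G)>0$ for $G\sim N(0,1)$. Let $a$ and $V$ be the mean and variance of the distribution $Q$ with density $q\phi/\bar q$. Then
\[
E|q(G)-\bar q(1+aG)|\le4\bar q(1-V+a^2).
\]
\end{lemma}

\begin{proof}
By convolving $q$ with a narrow Gaussian density and passing to the limit, we may assume that $q$ is positive and smooth, with bounded derivative. Then $s=-q'/q$ is nondecreasing. For Lipschitz $g$, integration by parts gives $E_Q(g'-xg)=E_Q(sg)$. Taking $g=1$ shows that $E_Qs=-a$, so
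\[
E_Q\{g'-(x-a)g\}=\cov_Q(s,g).
\]
Taking $g(x)=x$ shows that $\cov_Q(s,x)=1-V$.

For a Borel set $D$, the Stein equation $g'(x)-(x-a)g(x)=1_{(x\in D)}-\pr(a+G\in D)$ has a solution with $|g'|\le2$ \citep[Lemma 2.4]{chen2011}. Both functions $2x\pm g(x)$ are nondecreasing, so both have nonnegative covariance with $s$. Hence
\[
|Q(D)-\pr(a+G\in D)|=|\cov_Q(s,g)|\le2(1-V).
\]
It follows that $\int|q(x)\phi(x)/\bar q-\phi(x-a)|\,dx\le4(1-V)$. Finally, Taylor's theorem gives $\int|\phi(x-a)-(1+ax)\phi(x)|\,dx\le a^2\int|\phi''|/2\le a^2/2$.
\end{proof}

We now prove the proposition. In the first two steps we fix $i$ and omit it from the notation. Put $\rho=1/\{2\kappa(1+T)\}$ and $\phi_\rho(x)=\phi(x/\rho)/\rho$.

\emph{Step 1: A Gaussian component.} For $|\zeta|\le T$ and any real $g$, Condition~\ref{cond}(a) gives
\begin{equation}
\label{eq:loglip}
|\log f(\zeta+\rho g)-\log f(\zeta)|\le|g|/2+g^2/32 .
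\end{equation}
Since $|g|/2\le(1+g^2)/4$, for every $x$ we have
\[
\int_{-T}^Tf(\zeta)\phi_\rho(x-\zeta)\,d\zeta\le f(x)\,e^{1/4}E\exp(9G^2/32)\le2f(x).
\]
We may therefore generate $\eps_i$ from a latent variable $z_i$, as in the splitting construction of \citet{nummelin1978}. With sub-probability density $f(\zeta)/2$ on $[-T,T]$, the variable $z_i$ declares $i$ to be \emph{active with center $\zeta$}, and then $\eps_i\sim N(\zeta,\rho^2)$. Otherwise, $\eps_i$ is drawn from the remaining part of $f$, and $z_i$ records its value. We do this independently for each $i$.

\emph{Step 2: Decomposing $\psi$.} Because $f$ has mean $0$ and variance $1$, we can define
\[
k(x)=\int_x^\infty\{y(y-x)-1\}f(y)\,dy=-\int_{-\infty}^x\{y(y-x)-1\}f(y)\,dy .
\]
Then
\[
k'(x)=f(x)-\int_x^\infty yf(y)\,dy=f(x)+\int_{-\infty}^xyf(y)\,dy,\qquad k''=\psi f .
\]
Use the first expressions for $x\ge0$ and the second for $x<0$. Parts (a) and (b) of Condition~\ref{cond} then give
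\begin{equation}
\label{eq:k}
|k(x)|+|k'(x)|+|k''(x)|\le C(1+|x|)^3f(x).
\end{equation}

Fix a smooth probability density $\chi$ supported on $[-1,1]$. Let $\chi_\zeta(x)=\chi\{(x-\zeta)/\rho\}/\rho$ and $\bar\chi=\int_{-T}^T\chi_\zeta\,d\zeta$. Define $\psi^0$ and $\psi^1$ by
\[
\psi^0f=(k\bar\chi)''=\int_{-T}^T(k\chi_\zeta)''\,d\zeta,\qquad\psi^1f=\{k(1-\bar\chi)\}'' .
\]
We have $\bar\chi=1$ on $[-T+1,T-1]$, and its first two derivatives are bounded by $CT$ and $CT^2$. So \eqref{eq:k} gives $|\psi^1(x)|\le C(1+|x|)^51_{(|x|\ge T-1)}$, and hence $E|\psi^1(\eps_i)|\le C\tau(T)$.

Each function $k\chi_\zeta$ is supported on $[\zeta-\rho,\zeta+\rho]$. Its second derivative therefore integrates to zero against every affine function. On this interval, $f(x)\le2f(\zeta)$ by \eqref{eq:loglip}, and $1/\rho\le C\phi_\rho(x-\zeta)$. Together with \eqref{eq:k}, this gives
\begin{equation}
\label{eq:piece}
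|(k\chi_\zeta)''(x)|\le CT^5f(\zeta)\phi_\rho(x-\zeta).
\end{equation}

\emph{Step 3: Summing over coordinates.} Let $\pi(z)=\pr(\eps\in P\mid z)$, where $z=(z_1,\ldots,z_n)$. Given $z$, the standardized active coordinates form a standard Gaussian vector. The event $\{\eps\in P\}$ restricts this vector to a polyhedron with at most $e^\Lambda$ faces and measure $\pi(z)$. If $\pi(z)>0$, write $a_i(z)$ and $V_i(z)$ for its conditional means and variances. Terms with $\pi(z)=0$ are read as zero below.

Let $z_{-i}$ denote $z$ without $z_i$, and let $q_i(x)=\pr(\eps\in P\mid\eps_i=x,z_{-i})$. This is a log-concave function of $x$, by Pr\'ekopa's theorem, and it does not depend on $z_i$. We have
\[
E\{\psi_i^0(\eps_i)1_{(\eps\in P)}\}=E\int_{-T}^T\!\int(k_i\chi_\zeta)''(x)\,q_i(x)\,dx\,d\zeta ,
\]
where the expectation on the right is over $z_{-i}$. In the inner integral we may subtract any affine function from $q_i$. Subtract the one that Lemma~\ref{lem:oned} provides for $g\mapsto q_i(\zeta+\rho g)$. By \eqref{eq:piece}, the inner integral is at most
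\[
CT^5f_i(\zeta)\,\pi(z)\{1-V_i(z)+a_i(z)^2\}
\]
in absolute value, where $z_i$ is taken to be active with center $\zeta$. Since $f_i(\zeta)/2$ is the density of that choice of $z_i$, summing over $i$ yields
\[
\sum_i\big|E\{\psi_i^0(\eps_i)1_{(\eps\in P)}\}\big|\le CT^5E\Big[\pi(z)\sum_{i\text{ active}}\{1-V_i(z)+a_i(z)^2\}\Big].
\]
By Proposition~\ref{prop:gauss}, the last sum is at most $C\max\{\Lambda,-\log\pi(z)\}^4$. The function $t^4e^{-t}$ decreases for $t\ge4$, so
\[
\pi\max(\Lambda,-\log\pi)^4\le\Lambda^4(\pi+e^{-\Lambda}),\qquad0<\pi\le1 .
\]
As $E\pi(z)=\pr(\eps\in P)$, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:compare}}

\emph{Step 1: Approximation by a mixture of polyhedra.} Let $\xi$ denote either $\eps$ or $\tilde\eps$. Both have a density, mean zero and identity covariance matrix. The scores $f_i'(\eps_i)/f_i(\eps_i)$ are independent, with mean zero and variance at most $4\kappa^2$. Hence, for any fixed $y\in\R^n$, the total variation distance between $\eps$ and $\eps+y$ is at most $C\|y\|_2$. The same is true of $\tilde\eps$, because $\tilde\eps+y=\mathcal P_u^\perp(\eps+y)+(G+u^\T y)u$. In particular, for any unit vector $a$, the density of $a^\T\xi$ is bounded by $C$.

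In Definition~\ref{def:simple}, we may take each $M_k$ to have at most $r$ rows, and these rows to be orthonormal. For simplicity of notation, suppose that there are exactly $r$. Let $h=e^{-4\Lambda}$ and $D_k'=D_k\cap[-e^{2\Lambda},e^{2\Lambda}]^r$. With $\mathcal V$ uniform on $[-1,1]^r$ and independent of everything else, define
\[
b(x)=\sum_k1_{(x\in P_k)}\pr(M_kx+h\mathcal V\in D_k').
\]
The $P_k$ are disjoint, so $0\le b\le1$.

Condition on $\mathcal V$, and put $y=hM_k^\T\mathcal V$. The $k$th term of $Eb(\xi)$ is then the probability that $\xi\in P_k$ and $M_k(\xi+y)\in D_k'$. We modify it in three ways.
\begin{itemize}
\item Replacing $\xi$ by $\xi-y$ changes it by at most $Chr^{1/2}$.
\item Replacing the resulting event $\{\xi-y\in P_k\}$ by $\{\xi\in P_k\}$ changes it by at most $Ce^\Lambda hr^{1/2}$, by a union bound over the faces.
\item Replacing $D_k'$ by $D_k$ changes it by at most $re^{-4\Lambda}$, by Chebyshev's inequality.
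\end{itemize}
Summing over $k$ and using $r\le\Lambda$, we obtain
\begin{equation}
\label{eq:smooth}
|Eb(\xi)-\pr(\xi\in\cA)|\le Ce^{-\Lambda}.
\end{equation}

We can also write
\[
b(x)=\sum_k(2h)^{-r}\int_{D_k'}1_{(x\in P_k,\ \|M_kx-t\|_\infty<h)}\,dt .
\]
Thus $b$ is a nonnegative mixture of indicators of polyhedra. Both the total weight of the mixture and the number of faces of each polyhedron are at most $e^{\Lambda_1}$, where $\Lambda_1=7r\Lambda$. The same is true of $b$ composed with any affine map from $\R^n$ to itself.

Let $b_1$ be any such composition, and let $\psi(\eps)$ be the vector with entries $\psi_i(\eps_i)$. Apply Proposition~\ref{prop:score} with parameter $2\Lambda_1$ to each polyhedron, and integrate over the mixture. For the terms $\psi_i^1$, use $b_1\le1$ and $\|u\|_1\le n^{1/2}$. This gives
\begin{equation}
\label{eq:mixture}
|E\{u^\T\psi(\eps)b_1(\eps)\}|\le C\eta\Lambda^{-1/2}\{Eb_1(\eps)+e^{-\Lambda}\}+Cn^{1/2}\tau(T).
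\end{equation}

\emph{Step 2: Rotation.} We interpolate by a rotation, as in the Maurey--Pisier argument \citep{pisier1986}. Let $O_\omega$ be the rotation of $\R^{n+1}$ given by
\[
O_\omega(x,g)=\big(x+\{(\cos\omega-1)u^\T x+g\sin\omega\}u,\ \ g\cos\omega-u^\T x\sin\omega\big).
\]
Let $\eps_\omega$ consist of the first $n$ coordinates of $O_\omega(\eps,G)$, so that $\eps_0=\eps$ and $\eps_{\pi/2}=\tilde\eps$. Put $F(\omega)=Eb(\eps_\omega)$.

The density $\mathbf f(x,g)=\phi(g)\prod_if_i(x_i)$ of $(\eps,G)$ is locally Lipschitz. Its derivative along the vector field $(gu,-u^\T x)$ that generates the rotations is, almost everywhere,
\[
\mathbf f(x,g)\Big\{g\sum_iu_i\frac{f_i'(x_i)}{f_i(x_i)}+g\,u^\T x\Big\}=\mathbf f(x,g)\,g\,u^\T\psi(x),
\]
which is integrable. The vector $O_\omega(\eps,G)$ has density $\mathbf f\circ O_{-\omega}$. By Fubini's theorem, $F$ is absolutely continuous, and for almost every $\omega$,
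\[
F'(\omega)=-E\{G\,u^\T\psi(\eps)\,b(\eps_\omega)\}.
\]

Given $G$, the vector $\eps_\omega$ is an affine function of $\eps$, so \eqref{eq:mixture} applies conditionally. Splitting according to whether $|G|\le(2\Lambda)^{1/2}$ shows that
\[
E\{|G|b(\eps_\omega)\}\le(2\Lambda)^{1/2}F(\omega)+e^{-\Lambda}.
\]
Therefore
\[
|F'(\omega)|\le C\eta\{F(\omega)+e^{-\Lambda}\}+Cn^{1/2}\tau(T).
\]
Since $\eta\le1$, Gronwall's inequality gives
\[
|F(\pi/2)-F(0)|\le C\{\eta F(0)+e^{-\Lambda}+n^{1/2}\tau(T)\}.
\]
Combining this with \eqref{eq:smooth} proves the theorem. \qed

\section{Proofs for Section~\ref{sec:sharp}}

\subsection{Proof of Theorem~\ref{thm:counter}}

Both cases use the same design, with $\sigma=1$. The observations consist of a special observation, labeled $0$, and two groups $N_A$ and $N_B$. Fix a set $J\subseteq N_A\cup N_B$ that has at least two members and meets both groups. The covariate $X_0$ is the indicator of $N_A$. For each $j\in J$, the covariate $X_j$ is the indicator of $\{0,j\}$.

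Suppose that the root is split on $X_{j^*}$ for some $j^*\in J$. The region containing $\{0,j^*\}$ is too small to be split. In the other region, each remaining $X_j$ would isolate a single observation, so the only candidate is $X_0$. This split gives siblings $R_A$ and $R_B$, with $I_A=N_A\setminus\{j^*\}$ and $I_B=N_B\setminus\{j^*\}$, and no further split is possible. The event (E1) for these regions is exactly the event that the root is split on $X_{j^*}$. If the root is split on $X_0$, there is again at most one further split. Hence we may take $K=2$.

\emph{The truncation set.} By \eqref{eq:v}, the split of the root on $X_j$ has contrast
\[
v_j^\T y=\{n/(2n-4)\}^{1/2}(y_0+y_j-2\bar y).
\]
The coefficient of $y_0$ is $(1/2-1/n)^{1/2}$. For the split on $X_0$, the coefficient of $y_0$ has the smaller magnitude $\{1/(n-|N_A|)-1/n\}^{1/2}$.

Let $j^*$ maximize $y_j$ over $J$, and define
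\[
s_A=y_{j^*}-\max_{j\in J\cap I_A}y_j,\qquad s_B=y_{j^*}-\max_{j\in J\cap I_B}y_j .
\]
We consider only outcomes on which these are well defined and positive. Write $D=\nu_{sib}^\T y$ and $n'=n_A+n_B$. The perturbation $y'(t)$ adds $(t-D)n_B/n'$ to the responses in $I_A$ and subtracts $(t-D)n_A/n'$ from those in $I_B$. It leaves $y_0$, $y_{j^*}$ and $\bar y$ unchanged. So $j^*$ remains the unique maximizer exactly when
\begin{equation}
\label{eq:interval}
D-b_-<t<D+b_+,\qquad b_-=s_Bn'/n_A,\quad b_+=s_An'/n_B .
\end{equation}

This interval is bounded and does not involve $y_0$. For each $m$, we can therefore choose $\mu_0$ so large that the following holds outside an event of probability $1/m$: throughout the interval, every $v_j^\T y'(t)$ is positive, and its square exceeds the gain of $X_0$ at the root. Then the root is split on $X_{j^*}$ for all $t$ in the interval. For $t$ outside its closure, some $j$ has $v_j^\T y'(t)>v_{j^*}^\T y'(t)>0$. So $S(y)$ equals \eqref{eq:interval}, up to its endpoints.

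If also $D>b_-$, then $S(y)\subset(0,\infty)$, where the null density is decreasing. It follows that, when $\theta=0$,
\begin{equation}
\label{eq:small}
U_2(y)\le\frac{b_+}{b_++b_-}\le\frac{s_An_A}{s_Bn_B}.
\end{equation}

\emph{Case (i).} Take $|N_A|=m$ and $|N_B|=m^2+1$. Let $J=\{j_0,j_1,j_2\}$, with $j_1\in N_A$ and $j_0,j_2\in N_B$. Set $\mu_{j_0}=m^{-3}$, and set all other means except $\mu_0$ to zero. Let $\cE$ be the event that the root is split on $X_{j_0}$. Then $n_A=m$, $n_B=m^2$ and $\nu_{sib}^\T\mu=0$.

With probability $w^3$, the three errors indexed by $J$ all equal the atom. In that case $j^*=j_0$ and $s_A=s_B=m^{-3}$, so $b_-=(m+1)m^{-3}$. Conditionally on these three errors, $m^{1/2}D$ converges in distribution to $N(0,1)$. By \eqref{eq:small},
\[
\pr\{Y\in\cE,\ U_2(Y)\le1/m\}\ge w^3/2-o(1).
\]
Thus the probability of $\cE$ is bounded away from zero, $\Delta\to0$, and the claim follows.

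\emph{Case (ii).} Changing the sign of the response changes neither the tree nor $U_2$, so we may assume that the endpoint is an upper endpoint $x^*$. Take $|N_A|=m+1$ and $|N_B|=m$. Let $J$ consist of all of $N_A$ and $\lceil m^{3/4}\rceil$ members of $N_B$. Set all means except $\mu_0$ to zero, so that $\nu_{sib}^\T\mu=0$ whichever $j^*$ is chosen.

The two largest responses in $N_A$ are $x^*-O_p(m^{-1})$. The distance from $x^*$ to the largest response in $J\cap N_B$, multiplied by $m^{3/4}$, converges in distribution to an exponential variable. So $j^*\in N_A$ with probability tending to one, and then $n_A=n_B=m$. Moreover,
\[
s_A/s_B=O_p(m^{-1/4}),\qquad b_-=O_p(m^{-3/4}).
\]
Removing $j^*$ changes the mean of $N_A$ by $O_p(m^{-1})$, so $m^{1/2}D$ converges in distribution to $N(0,2)$. By \eqref{eq:small}, the tree-value of the second split is at most $\alpha$ with probability at least $1/2-o(1)$.

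For $j\in N_A$, let $\cE_j$ be the event that the root is split on $X_j$. These $m+1$ events are disjoint, and their union has probability tending to one. By symmetry, they have the same probability and the same conditional rejection rate. Each therefore has probability $\{1-o(1)\}/(m+1)$ and conditional rejection rate at least $1/2-o(1)$. Since $p\le n=2m+2$, we also have $\Delta\to0$. \qed

\subsection{Proof of Proposition~\ref{prop:noise}}

The density of $\xi+\xi'$ is $f(x)=E\exp(-|x-\xi|/s)/(2s)$. By the triangle inequality, $\log f$ is Lipschitz with constant $1/s$, and
\[
e^{-|x|/s}Ee^{-|\xi|/s}\le2sf(x)\le e^{-|x|/s}Ee^{|\xi|/s}.
\]
The first fact gives part (a) of Condition~\ref{cond}, and the two-sided bound gives parts (b) and (c), for a sufficiently large $\kappa$. Rescaling affects only the value of $\kappa$. \qed

\end{document}
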